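\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pb}[2]{\{\!\{#1,#2\}\!\}}

\begin{document}
\title{\bf A necessary and sufficient condition for analytic integrability on backgrounds with the symmetries of holographic $J\bar T$ duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which warped BTZ$\times S^3\times T^4$ backgrounds carry a classically integrable bosonic string. The temperatures, the two warpings and the mixings between the two fibres and the torus are arbitrary, in the metric as well as in the $B$ field. The answer depends on a single rational function $\Delta$ of the couplings. For $\Delta=0$ the full two dimensional sigma model has a local Lax connection whose charges are in involution. For $\Delta\neq0$ there is a sector of closed winding strings, obeying the Virasoro constraints, that fails Kovacic's test and has no meromorphic first integral. There are no exceptional couplings. The duals of single trace $J\bar T$ deformed CFTs have $\Delta=0$ at all temperatures, whereas every S-duality rotation of them that switches on RR flux is non-integrable.
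\end{abstract}

\section{Overview and Motivation}
The $J\bar T$ deformation of two dimensional CFTs \cite{Guica} has a single trace version that is conjectured to be dual to strings on warped $AdS_3$ \cite{CGK,AS1}. On the world-sheet it is a marginal product of two currents. At finite temperature the target space is the warped BTZ black string \cite{AHSS,AS2},
\begin{align}
ds^2&=\frac{dr^2}{4(r^2-4T_u^2T_v^2)}+r\,du\,dv+T_u^2du^2+T_v^2dv^2+d\Omega_3^2\nonumber\\
&\quad+\ell\,(r\,du+2T_v^2dv)(d\chi+\cos\theta\,d\psi),\nonumber\\
\mathfrak B_2&=\tfrac14\cos\theta\,d\psi\wedge d\chi-\tfrac r2\,du\wedge dv-\tfrac\ell2(r\,du+2T_v^2dv)\wedge(d\chi+\cos\theta\,d\psi),
\label{bg}
\end{align}
up to a closed two-form, times a four-manifold which we take to be $T^4$. Here $u,v=\varphi\pm t$ with $\varphi\sim\varphi+2\pi$. The constant $\ell$ measures the deformation and obeys $4\ell^2T_v^2<1$. The warped massless solution is the case $T_u=T_v=0$. The local symmetry is $SL(2,R)\times U(1)\times SU(2)\times U(1)$, together with the torus translations.

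Roychowdhury \cite{R} examined the integrability of (\ref{bg}) by applying Kovacic's algorithm to two $\sigma$-independent truncations, and found no obstruction. Such a test is only a necessary condition. A sufficient one comes from the fact that TsT and general $O(d,d)$ transformations preserve Lax pairs \cite{Frolov,ORSY}. This covers (\ref{bg}) and the other $O(d,d)$ images of products of warped models, a single warped model with a Wess--Zumino term being integrable \cite{KY,KOY,KY2}. It does not decide the remaining backgrounds with the same symmetry. These include the S-dual of (\ref{bg}) \cite{DG} and recently constructed supersymmetric solutions \cite{MNOT}.

Partial answers to questions of this kind exist for other targets. For isotropically coupled principal chiral models a cubic condition guarantees integrability \cite{DLSS}, and its necessity was checked within an ansatz for the Lax connection \cite{LT}. The deformed $T^{1,1}$ model is integrable at a critical $B$ field \cite{ABL,LT}. Away from that value it was studied numerically in \cite{IKY} and with Kovacic's algorithm in \cite{Pal}. The loss of integrability in elliptic deformations of $AdS_3$ strings with mixed flux is studied in \cite{LS}.

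In this paper we ask which backgrounds with the symmetry of (\ref{bg}) are integrable, and we give a complete answer for vanishing three-form flux through the torus. Integrability holds if and only if one function $\Delta$ of the couplings vanishes. To our knowledge, both the condition and the proof that it is necessary are new. The proof of sufficiency extends the current improvement of \cite{KY,KOY} to coupled factors. It requires no duality and treats zero and finite temperature together.

For necessity we use the approach of \cite{BPZ,ST}. One reduces the string to a mechanical system, chooses an invariant plane and linearises around a solution in that plane. The resulting normal variational equation (NVE) has a differential Galois group inside $SL(2,C)$. By Kovacic's classification \cite{Kovacic}, a proper algebraic subgroup of $SL(2,C)$ is finite, or preserves a line, or preserves a pair of lines. If the group is all of $SL(2,C)$, there is no Liouvillian solution. Running the algorithm with free parameters can miss special values, so we determine the group directly, for all couplings at once. We then use Ziglin's argument \cite{Ziglin} to exclude first integrals on the Virasoro constraint surface itself. Section 2 contains the proofs and applications, and Section 3 our final remarks.

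\section{Analysis and results}
We first put the two curved factors in a common form. Set
\begin{align*}
(z_1,x_1,y_1)&=(2r,u,v), & (\alpha_1,\nu_1)&=(4T_u^2,4T_v^2),\\
(z_2,x_2,y_2)&=(-\cos\theta,\psi,\chi), & (\alpha_2,\nu_2)&=(-1,-1),
\end{align*}
and for $i=1,2$ define $D_i=z_i^2-\alpha_i\nu_i$ and
\begin{equation}
\gamma_i=\frac{dz_i^2}{D_i}+\alpha_i\,dx_i^2+2z_i\,dx_i\,dy_i+\nu_i\,dy_i^2,\qquad I^i=z_i\,dx_i+\nu_i\,dy_i .
\end{equation}
Then $\gamma_1$ is four times the BTZ metric and $\gamma_2=-4d\Omega_3^2$. For the torus coordinates $y_a$, $a=3,\dots,6$, set $\gamma_a=dy_a^2$, $I^a=dy_a$, $\nu_a=h_a=1$ and $k_a=0$. Capital indices run from $1$ to $6$. The parent sigma model in conformal gauge is, up to an overall factor,
\begin{equation}
\mathfrak L=\sum_Ah_A\gamma_A(\partial_+X,\partial_-X)+\sum_ik_iz_i(\partial_+y_i\partial_-x_i-\partial_+x_i\partial_-y_i)+\sum_{A,B}\varepsilon_{AB}I^A_+I^B_- .
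\label{L}
\end{equation}
Here $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $I_\pm=I_\tau\pm I_\sigma$, while dots and primes denote $\partial_\tau$ and $\partial_\sigma$. The real couplings $h_i,k_i,\varepsilon_{AB}$ are arbitrary, except that the metric must be Lorentzian. The background (\ref{bg}) has\footnote{We work directly from (\ref{bg}). The Lagrangian displayed in \cite{R} carries an extra factor of two in its off-diagonal metric terms.} $h_1=-h_2=k_1=k_2=1$ and $\varepsilon_{21}=-2\ell$, with all other $\varepsilon_{AB}$ zero.

The model can also be written with group elements,
\begin{gather*}
g_1=e^{x_1\tilde n_1}e^{-\rho\sigma_3/2}e^{y_1n_1},\qquad
\tilde n_1=\tfrac12\begin{pmatrix}0&1\\ \alpha_1&0\end{pmatrix},\qquad
n_1=\tfrac12\begin{pmatrix}0&\nu_1\\1&0\end{pmatrix},\\
g_2=e^{\psi n_2}e^{i\theta\sigma_2/2}e^{\chi n_2},\qquad n_2=\tfrac i2\sigma_3,
\end{gather*}
where $2z_1=e^\rho+\alpha_1\nu_1e^{-\rho}$. The pairing $\langle\xi,\omega\rangle=2\,\mathrm{tr}\,\xi\omega$ satisfies
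\begin{equation}
[\xi_1,[\xi_2,\xi_3]]=\langle\xi_1,\xi_2\rangle\xi_3-\langle\xi_1,\xi_3\rangle\xi_2 .
\label{bac}
\end{equation}
With $J=g_i^{-1}dg_i$ one has $\gamma_i=\langle J,J\rangle$, $I^i=\langle n_i,J\rangle$ and $\nu_i=\langle n_i,n_i\rangle$. The $k_i$ multiply Wess--Zumino terms. The symmetry consists of left multiplications of $g_i$ and shifts of $y_A$.

The family (\ref{L}) is the general one with this symmetry. Indeed, $n_i$ has a one dimensional kernel in each irreducible representation of integer spin, even when it is nilpotent. The invariant symmetric tensors are therefore spanned by $\gamma_i$ and $I^AI^B$. The invariant three-forms are spanned by the two volume forms, $dI^i\wedge I^A$ and $I^A\wedge I^B\wedge I^C$. The closed combinations are the volume forms, $d(I^A\wedge I^B)$ and constant flux through $T^4$, which we omit.

Regard $h,k,\nu$ as diagonal $6\times6$ matrices and define
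\begin{gather}
\kappa=h^{-1}k,\qquad p=\tfrac12(1+\kappa),\qquad q=\tfrac12(1-\kappa),\nonumber\\
S=\varepsilon+\varepsilon^T,\qquad N=2h+\nu S,\qquad \Sigma=N^{-1}\nu,\qquad W=\varepsilon q-\varepsilon^Tp,\nonumber\\
M_0=p\varepsilon q+q\varepsilon^Tp,\qquad M=M_0+W^T\Sigma W,\qquad \boxed{\Delta=M_{12}} .
\label{M}
\end{gather}
Non-degeneracy of the metric requires $h_i\ne0$. Its determinant is then proportional to $\det N$, so $N$ is invertible. Since $N\nu=\nu N^T$, both $\Sigma$ and $M$ are symmetric. We abbreviate $Y=\Sigma W$ and $C=W^TN^{-1}$, and record the identities
\begin{gather}
h+k+\nu\varepsilon=N(p+Y),\qquad h-k+\nu\varepsilon^T=N(q-Y),\label{id1}\\
S\kappa+2W=\varepsilon-\varepsilon^T,\qquad \nu C^T=Y,\qquad 2hC^T=W-SY .\label{id2}
\end{gather}

\medskip\noindent
{\bf Theorem.} {\it Consider (\ref{L}) with a Lorentzian metric and any $T_u,T_v\ge0$.

(i) If $\Delta=0$, the equations of motion are equivalent to the flatness of the local Lax connections (\ref{lax}), together with the conservation of the torus currents. The traces of their monodromies are conserved and in involution. Every winding sector (\ref{ans}) has a non-constant rational first integral on its Virasoro surface.

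(ii) If $\Delta\ne0$, some closed string sector (\ref{ans}), containing real solutions outside the horizon, has an NVE with Galois group $SL(2,C)$. This sector has no non-constant meromorphic first integral on its complexified Virasoro surface.}

\medskip
When the torus decouples, the condition is cubic. Write $\varepsilon_{12}=\mathsf g+\mathsf b$, $\varepsilon_{21}=\mathsf g-\mathsf b$ and $\mathsf h_i=h_i+\nu_i\varepsilon_{ii}$. Then (\ref{M}) gives
\begin{equation}
\Delta=\frac{\mathsf g(\mathsf h_1\mathsf h_2-k_1k_2)+\mathsf b(k_1\mathsf h_2-k_2\mathsf h_1)-\nu_1\nu_2\,\mathsf g(\mathsf g^2-\mathsf b^2)}{2(\mathsf h_1\mathsf h_2-\nu_1\nu_2\,\mathsf g^2)} .
\end{equation}

\subsection{Sigma models with $\Delta=0$}
\subsubsection{Lax connection}
Let $F^A=\partial_+I^A_--\partial_-I^A_+$, so that $F^a=0$ and $F^i=-\langle n_i,[J_+,J_-]\rangle$. The equations for $y_A$ read
\[
(h-k+\nu\varepsilon^T)\,\partial_-I_++(h+k+\nu\varepsilon)\,\partial_+I_-=0 .
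\]
By (\ref{id1}) they are equivalent to
\begin{equation}
\partial_-I_+=-(p+Y)F,\qquad \partial_+I_-=(q-Y)F .
\label{dI}
\end{equation}
The combinations $a_+=\varepsilon^TI_+$ and $a_-=\varepsilon I_-$ therefore obey
\begin{equation}
p\,\partial_+a_--q\,\partial_-a_+=MF .
\label{da}
\end{equation}

Fix $i$, suppress it where possible, and put $\bn=gng^{-1}$. The equation of motion for $g$ is the conservation law $\partial_+j_-+\partial_-j_+=0$ of the Noether current
\begin{equation}
j_+=p\,\partial_+g\,g^{-1}+\frac{a_+}{2h}\,\bn,\qquad j_-=q\,\partial_-g\,g^{-1}+\frac{a_-}{2h}\,\bn .
\end{equation}
The Maurer--Cartan identity gives
\[
p\,\partial_+j_--q\,\partial_-j_+=[j_+,j_-]+\frac{\bn}{2h}\,(p\,\partial_+a_--q\,\partial_-a_+).
\]
Using $p+q=1$ and (\ref{da}), we obtain on shell
\begin{equation}
\partial_+j_-=-\partial_-j_+=[j_+,j_-]+\Big(mF^i+\frac{\Delta}{2h}F^{3-i}\Big)\bn,\qquad m=\frac{M_{ii}}{2h_i}.
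\label{dj}
\end{equation}

We need two more relations. The first follows from (\ref{bac}). The second follows by differentiating $p\,\partial_+\bn=[j_+,\bn]$ and $q\,\partial_-\bn=[j_-,\bn]$ and adding the results:
\begin{equation}
[\partial_+\bn,\partial_-\bn]=F^i\,\bn,\qquad \partial_+\partial_-\bn=[j_+,\partial_-\bn]+[j_-,\partial_+\bn].
\label{dn}
\end{equation}
Following \cite{KY,KOY}, we add a topological term to the current and define
\begin{equation}
\mathcal J_\pm=j_\pm\pm c\,\partial_\pm\bn,\qquad c^2=-m,\qquad \mathcal L_\pm(\zeta)=-\frac{2\mathcal J_\pm}{1\mp\zeta}.
\label{lax}
\end{equation}
The constant $c$ may be imaginary. By (\ref{dn}), the new term cancels $mF^i\bn$ in (\ref{dj}), leaving
\begin{equation}
\partial_+\mathcal L_--\partial_-\mathcal L_++[\mathcal L_+,\mathcal L_-]=-\frac{2\Delta}{h_i(1-\zeta^2)}\,F^{3-i}\,\bn .
\end{equation}
For $\Delta=0$ both connections are thus flat on shell. Conversely, flatness for all $\zeta$ implies that $\mathcal J$, and hence $j$, is conserved.

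\subsubsection{Charges in involution}
We write $O[\omega]=\int d\sigma\,\langle O,\omega\rangle$ for a smeared field. Let $j_\tau=j_++j_-$, so that $\Pi=2hj_\tau$ generates left multiplications. The $\varepsilon$ terms enter only through the definition of the momenta. The brackets are therefore the usual ones of a principal chiral model with a Wess--Zumino term,
\[
\{g,\Pi[\omega]\}=\omega g,\qquad \{\Pi,\Pi[\omega]\}=[\omega,\Pi]+4k\omega' .
\]
Shifts of $y_A$ are generated by
\begin{equation}
\varpi=P_y-2k\nu y'=N(I_\tau-\kappa I_\sigma)-2\nu WI_\sigma ,
\label{varpi}
\end{equation}
where $P_y$ is the canonical momentum. These generators commute with $\Pi$ and $\bn$. For a scalar test function $\Lambda$ they obey
\[
\{g'g^{-1},\varpi[\Lambda]\}=\bn\Lambda',\qquad \{I_\sigma,\varpi[\Lambda]\}=\nu\Lambda',\qquad \{\varpi,\varpi[\Lambda]\}=-4k\nu\Lambda' .
\]
Solving (\ref{varpi}) for $I_\tau$ gives $qa_+-pa_-=C\varpi+2MI_\sigma$. The second independent component of the current is then
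\begin{equation}
\mathcal K_0\equiv2qj_+-2pj_-=4pq\,g'g^{-1}+\frac{\bn}{h}\,(C\varpi+2MI_\sigma)_i .
\end{equation}

It follows that
\[
\{\mathcal K_0^i,\mathcal K_0^j[\omega]\}=\frac{\Theta_{ij}}{h_ih_j}\,\bn_i\langle\bn_j,\omega\rangle',
\]
where
\[
\Theta=4pqhC^T+4Chpq-4Ck\nu C^T+2M\nu C^T+2C\nu M .
\]
By (\ref{id2}), $\Theta=\Xi+\Xi^T$ with
\[
\Xi=2pqW+\big[2(M_0-pqS)-W^T\kappa\big]Y+Y^T(\varepsilon-\varepsilon^T)Y .
\]
The last term is antisymmetric and drops out. Inserting the definitions shows that the square bracket equals $-\kappa W^T$ and that $2(pqW+W^Tpq)=-\kappa M_0-M_0\kappa$. Hence
\begin{equation}
\Theta=-\kappa M-M\kappa .
\end{equation}
The only other brackets between the fields $(\bn,j_\tau,\mathcal K_0)$ of different factors are $\{\mathcal K_0^i,\Pi_j\}\propto M_{ij}$. For $\Delta=0$ the two factors therefore Poisson commute.

Within one factor, write $\pb{\cdot}{\cdot}=2h\{\cdot,\cdot\}$. The non-zero brackets are
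\begin{gather}
\pb{\bn}{j_\tau[\omega]}=[\omega,\bn],\qquad \pb{j_\tau}{j_\tau[\omega]}=[\omega,j_\tau]+2\kappa\omega',\nonumber\\
\pb{\mathcal K_0}{j_\tau[\omega]}=[\omega,\mathcal K_0]+4pq\,\omega'+4m\,\bn\langle\bn,\omega'\rangle,\nonumber\\
\pb{\mathcal K_0}{\mathcal K_0[\omega]}=-8\kappa m\,\bn\langle\bn,\omega\rangle' .
\label{basic}
\end{gather}
The improved current has components
\[
\mathcal J_\tau=j_\tau+2c\,\bn',\qquad \mathcal K\equiv2q\mathcal J_+-2p\mathcal J_-=\mathcal K_0+2c\,\mathcal K_1,\qquad \mathcal K_1=[j_\tau,\bn]-2\kappa\bn' .
\]
Using (\ref{basic}), (\ref{bac}) and $[\mathcal K_0,\bn]=4pq\,\bn'$, we find
\begin{gather*}
\pb{j_\tau}{\bn'[\omega]}=[\bn,\omega'],\qquad \pb{\mathcal K_1}{j_\tau[\omega]}=[\omega,\mathcal K_1],\\
\pb{\mathcal K_0}{\mathcal K_1[\omega]}+\pb{\mathcal K_1}{\mathcal K_0[\omega]}=-4m\nu\,[\omega,\bn'],\\
\pb{\mathcal K_1}{\mathcal K_1[\omega]}=\nu[\omega,j_\tau]+2\kappa\big(\nu\omega'-\bn\langle\bn,\omega\rangle'\big).
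\end{gather*}
For $c^2=-m$ all explicit dependence on $\bn$ cancels, and
\begin{align}
\pb{\mathcal J_\tau}{\mathcal J_\tau[\omega]}&=[\omega,\mathcal J_\tau]+2\kappa\omega',\nonumber\\
\pb{\mathcal K}{\mathcal J_\tau[\omega]}&=[\omega,\mathcal K]+(1-\kappa^2+4m\nu)\,\omega',\nonumber\\
\pb{\mathcal K}{\mathcal K[\omega]}&=-4m\nu\big([\omega,\mathcal J_\tau]+2\kappa\omega'\big).
\label{alg}
\end{align}
For a single squashed sphere this reproduces the current algebra of \cite{KOY}.

The spatial Lax matrix is $\mathcal L(\zeta)=-[\mathcal K+(\zeta+\kappa)\mathcal J_\tau]/(1-\zeta^2)$. With $\nabla_\zeta=\partial_\sigma+[\mathcal L(\zeta),\cdot\,]$, the algebra (\ref{alg}) becomes a Maillet bracket \cite{Maillet} with twist function $\Phi$,
\begin{equation}
\{\mathcal L(\zeta),\mathcal L(\tilde\zeta)[\omega]\}=\frac{\Phi(\zeta)^{-1}\nabla_{\tilde\zeta}\,\omega-\Phi(\tilde\zeta)^{-1}\nabla_\zeta\,\omega}{\zeta-\tilde\zeta},\qquad
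\Phi(\zeta)=\frac{2h(1-\zeta^2)}{(\zeta+\kappa)^2+4m\nu}.
\label{maillet}
\end{equation}
The gradient of the trace of the monodromy at $\zeta$, taken with respect to $\mathcal L(\zeta)$, is annihilated by $\nabla_\zeta$. Inserting two such gradients in (\ref{maillet}) and integrating by parts gives zero. The traces are thus in involution.\footnote{If the string winds $\varphi$, then $\mathcal L$ is periodic up to conjugation by a constant element $e^{2\pi w\tilde n_1}$. This element is included in the monodromy, and the argument is unchanged.}

\subsection{Sigma models with $\Delta\neq0$}
\subsubsection{1D reduction: winding strings}
For the moment the couplings are arbitrary. Consider the embedding
\begin{equation}
z_i=z_i(\tau),\qquad x_i=w_i\sigma+x_i(\tau),\qquad y_A=\tilde w_A\sigma+y_A(\tau).
\label{ans}
\end{equation}
It is consistent because $\mathfrak L$ is independent of $x_i$ and $y_A$. The string closes in the curved directions if $w_1=\tilde w_1$ and $w_2$ are integers and $s=w_2+\tilde w_2$ is even. The momenta $P_{x_i}$ and $P_{y_A}$ are constant. A winding sector is a choice of these momenta and of the windings, and it has two degrees of freedom. The Virasoro constraints are
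\begin{equation}
\mathcal H=0,\qquad \sum_iw_iP_{x_i}+\sum_A\tilde w_AP_{y_A}=0,
\label{vir}
\end{equation}
where $\mathcal H$ is the Hamiltonian. The second constraint restricts only the constants. The first defines the Virasoro surface.

Put $e_i=P_{x_i}-2k_i\alpha_iw_i$ and $f_i=P_{y_i}+2k_i\nu_i\tilde w_i$, so that $\varpi_i=f_i-4k_i\nu_i\tilde w_i$. At $\varepsilon=0$ the Legendre transform gives a sum of the terms $\mathcal H_a^{(0)}=\frac14\varpi_a^2+\tilde w_a^2$ and
\begin{align}
\mathcal H^{(0)}_i={}&\frac{DP_z^2}{4h}-\frac{\nu e^2-2zef+\alpha f^2}{4hD}+2h(1-\kappa^2)w\tilde wz\nonumber\\
&+\kappa(ew-f\tilde w)+h(1+\kappa^2)(\alpha w^2+\nu\tilde w^2).
\label{H0}
\end{align}

At $\varepsilon=0$ the fibre currents take the values
\[
\hat I_+=(2h)^{-1}\varpi+2pI_\sigma,\qquad \hat I_-=(2h)^{-1}\varpi-2qI_\sigma,
\]
where $I^i_\sigma=w_iz_i+\nu_i\tilde w_i$ and $I^a_\sigma=\tilde w_a$. Switching on $\varepsilon$ at fixed momenta changes only the velocities $\dot y_A$. They shift by $-(N^T)^{-1}b$, where
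\[
b=\varepsilon^T\hat I_++\varepsilon\hat I_-=S(2h)^{-1}\varpi-2WI_\sigma .
\]
The Hamiltonian changes by $-\hat I_+^T\varepsilon\hat I_-+\frac12b^T\Sigma b$. Using $2N^{-1}h=1-\Sigma S$, we arrive at
\begin{equation}
\mathcal H=\sum_A\mathcal H_A^{(0)}+2I_\sigma^TMI_\sigma+2I_\sigma^TC\varpi-\tfrac14\varpi^Th^{-1}SN^{-1}\varpi .
\label{H}
\end{equation}

The only term in (\ref{H}) that couples the two degrees of freedom is
\begin{equation}
4\Delta\,w_1w_2\,z_1z_2 .
\label{coupling}
\end{equation}
For $\Delta=0$ every sector separates, and the energy of the $z_1$ motion is a non-constant rational integral on $\mathcal H=0$. This completes the proof of part (i). The system also separates, for \emph{all} couplings, when $w_1w_2=0$. Thus $\sigma$-independent truncations, such as those of \cite{R}, cannot detect $\Delta$.

\subsubsection{The invariant plane}
Now let $\Delta\ne0$. We choose
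\[
w_1=\tilde w_1=w\neq0,\qquad \tilde w_a=0,\qquad \varpi_2=0,\qquad e_2=f_2 .
\]
The first two terms of $\mathcal H_2^{(0)}$ become
\[
-\frac{P_\theta^2}{4h_2}-\frac{f_2^2}{2h_2(1+\cos\theta)} .
\]
The Hamiltonian is regular at $\theta=0$ and even in $\theta$, so $\{\theta=P_\theta=0\}$ is an invariant plane. On it, $I^2_\sigma=-s$ and $\mathcal H_2^{(0)}=-h_2(1+\kappa_2^2)s^2$. The second constraint in (\ref{vir}) reads
\begin{equation}
w(e_1+f_1)+2k_1w^2(\alpha_1-\nu_1)=2k_2s^2 .
\label{lm}
\end{equation}
With $z=z_1$, the first constraint becomes
\begin{equation}
h_1\dot z^2=Q(z)\equiv\frac{\nu_1e_1^2-2e_1f_1z+\alpha_1f_1^2}{4h_1}-D_1\big(2M_{11}w^2z^2+\beta z+U\big).
\label{Q}
\end{equation}
Here $U$ collects the constant terms of (\ref{H}), and
\begin{equation}
\beta=2h_1(1-\kappa_1^2)w^2+2w(C\varpi)_1+4w(M_{11}\nu_1w-\Delta s).
\label{beta}
\end{equation}
These equations involve the sphere windings only through $s$. We may therefore fix $Q$ first and choose $w_2$ afterwards.

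We claim that the constants can be chosen so that $Q$ has degree three or four, has simple roots and allows real motion. Start with $\varpi_a=0$. Take $f_1$ so large that (\ref{lm}) gives $e_1f_1<0$ for both $s=0$ and $s=2$. Since $\Delta\ne0$, at least one of these two values has $\beta\neq0$, and we select it. Then $\deg Q\ge3$.

Next we switch on torus momenta $\varpi_a=\varsigma\,\mathsf v_a$. The condition $\sum_aC_{1a}\mathsf v_a=0$ leaves a space of dimension at least three. A Lorentzian quadratic form cannot vanish on such a space. We can therefore also arrange $G^{ab}\mathsf v_a\mathsf v_b\ne0$, where $G$ is the metric in (\ref{L}). Varying $\varsigma$ changes neither (\ref{lm}) nor $\beta$. It does change $U$, which is a quadratic polynomial in $\varsigma$ with leading coefficient $\frac14G^{ab}\mathsf v_a\mathsf v_b$.

Only finitely many values of $U$ give a multiple root. To see this, write $Q=Q_0-UD_1$.
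\begin{itemize}
\item A multiple root with $D_1\neq0$ makes $U$ a critical value of the non-constant rational function $Q_0/D_1$.
\item A multiple root at a simple zero of $D_1$ fixes $U$.
\item A double zero of $D_1$ can only lie at $z=0$. There $\partial_zQ=-e_1f_1/2h_1\ne0$.
\end{itemize}
We choose $\varsigma$ so that all roots are simple.

Finally, $e_1f_1<0$ makes $Q/h_1$ positive just above $z=\sqrt{\alpha_1\nu_1}$. The sector therefore contains a real closed string outside the horizon $r=2T_uT_v$. The function $z(\tau)$ describing it is elliptic.

\subsubsection{The normal variational equation}
For a fluctuation $\delta\theta=\eta(\tau)$, equations (\ref{H}) and (\ref{coupling}) give the NVE
\begin{equation}
\ddot\eta=\big(\mathcal C_0+\mathcal C_1z(\tau)\big)\eta,\qquad \mathcal C_1=\frac{2\Delta\,w\,w_2}{h_2}.
\label{nve}
\end{equation}
The value of the constant $\mathcal C_0$ will not matter. We view (\ref{nve}) as an equation on the period torus of $z$. Its singular points are the poles $\tau_0$ of $z$, and its monodromy group lies in $SL(2,C)$. There are two cases.

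\medskip\noindent
$\bullet$ \textbf{Case I: $M_{11}\neq0$.} Here $Q$ is quartic and $z$ has simple poles. Take any integer $w_2\ne0$. The exponents at $\tau_0$ are $0$ and $1$. A power series solution with $\eta(\tau_0)\neq0$ does not exist, since the right side of (\ref{nve}) would have a pole. The second solution therefore contains a logarithm, and the local monodromy is a non-trivial unipotent matrix. Its only eigenvector is the solution with exponent $\mu=1$.

\medskip\noindent
$\bullet$ \textbf{Case II: $M_{11}=0$.} Here $Q$ is cubic and $z\simeq-4h_1/[\beta(\tau-\tau_0)^2]$, so (\ref{nve}) is a Lam\'e equation. Its exponents obey
\begin{equation}
\mu(\mu-1)=-\frac{8h_1\Delta\,w}{h_2\,\beta}\,w_2 .
\label{lame}
\end{equation}
We choose the integer $w_2$ so that the right side is less than $-\frac14$. Then $\mu=\frac12\pm i\delta$ with $\delta>0$. The local monodromy has the distinct eigenvalues $-e^{\mp2\pi\delta}$.

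\medskip
In both cases each local monodromy has infinite order. Each of its eigenvectors equals $(\tau-\tau_0)^\mu$ times a non-vanishing holomorphic function, with $\mathrm{Re}\,\mu>0$.

Let $\mathcal G$ be the Zariski closure of the monodromy group, and suppose that $\mathcal G\ne SL(2,C)$. Since $\mathcal G$ is infinite, it preserves a line of solutions spanned by some $\eta_1$, or a pair of lines spanned by $\eta_1$ and $\eta_2$. An element of $SL(2,C)$ that exchanges two lines has order four. The local monodromies must therefore fix each of these lines.

Let $\Psi=\eta_1$ or $\Psi=\eta_1\eta_2$, respectively. Then $\dot\Psi/\Psi$ is single valued on the torus and has only simple poles, so it is an elliptic function. Its residue at each pole of $z$ has positive real part. Its other residues come from zeros of $\Psi$ and are positive integers. This is impossible, because the residues of an elliptic function sum to zero. Hence $\mathcal G=SL(2,C)$.

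The Galois group contains $\mathcal G$, so it too equals $SL(2,C)$ (see \cite{Morales} for this fact and for the standard use of Lam\'e equations and logarithms in such arguments). In particular, the rational form of the NVE,
\[
Q\,\partial_z^2\eta+\tfrac12(\partial_zQ)\,\partial_z\eta=h_1(\mathcal C_0+\mathcal C_1z)\,\eta ,
\]
has no non-zero Liouvillian solution.

It remains to exclude first integrals, following \cite{Ziglin}. Let $\mathcal V$ be the complex threefold $\mathcal H=0$, and let $\Gamma\subset\mathcal V$ be the curve $\theta=P_\theta=0$, $D_1\ne0$. This curve is the period torus with the poles of $z$ and the zeros of $D_1$ removed. The NVE is regular at the latter points, so its monodromy group is unchanged. The flow has no fixed point on $\Gamma$. Thus $\mathcal V$ is smooth along $\Gamma$, with normal coordinates $(\theta,P_\theta)$.

Suppose that $\mathcal F$ is a non-constant first integral, meromorphic on a connected neighbourhood of $\Gamma$ in $\mathcal V$. Write it locally as a quotient of holomorphic functions, and keep in each of them the lowest homogeneous part in $(\theta,P_\theta)$. The resulting quotient $\mathcal F_0$ is single valued along $\Gamma$ and is conserved by the linearised flow. If $\mathcal F_0$ is independent of $(\theta,P_\theta)$, it is a constant. Subtracting this constant from $\mathcal F$ then produces a new $\mathcal F_0$ of positive degree.

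In either case we obtain a non-constant rational function on the solution space of (\ref{nve}) that is invariant under the monodromy, and hence under $\mathcal G$. But $SL(2,C)$ acts transitively on non-zero vectors. This contradiction proves part (ii).

\subsection{Sigma models on the warped BTZ black string and its relatives}
$\bullet$ \textbf{The $J\bar T$ duals.} For (\ref{bg}) we have $q_1=p_2=0$, and only $\varepsilon_{21}$ is non-zero. Therefore $W=0$ and $M=0$, and the full sigma model is integrable for all $\ell$, $T_u$ and $T_v$.

At this point the Lax connections are chiral, since $j^1_-=j^2_+=0$. By (\ref{dI}), $a^1_+$ and $a_-^2$ are chiral as well. Define $\phi_i$ by $\partial_\pm\phi_i=a^i_\pm/2h_i$. Then $g_ie^{\phi_in_i}$ solves the undeformed WZW equations. This recovers the known relation to the WZW model \cite{AHSS,AS2}.

\medskip\noindent
$\bullet$ \textbf{Their S-duality rotations.} The axio-dilaton of (\ref{bg}) is constant. An $SO(2)$ duality rotation by an angle $\vartheta$ therefore leaves the metric unchanged and multiplies $\mathfrak B_2$ by $\cos\vartheta$. The rest of the flux becomes RR flux, which does not enter the bosonic sigma model. We now have $k_1=k_2=\cos\vartheta$, $\mathsf g=-\ell$ and $\mathsf b=\ell\cos\vartheta$. Again $W=0$, but
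\begin{equation}
\Delta=-\tfrac12\,\ell\,\sin^2\vartheta .
\end{equation}
The string is integrable for $\sin\vartheta=0$. It is also integrable for $\ell=0$, which is the mixed flux model of \cite{CZ}. In every other case it is non-integrable, at any temperature.

These backgrounds belong to Case II. For $s=0$, equations (\ref{beta}) and (\ref{lame}) give $\mu(\mu-1)=-2\ell w_2/w$, so any winding with $\ell w_2/w>\frac18$ exhibits the obstruction.

\medskip\noindent
$\bullet$ \textbf{Backgrounds without a $B$ field.} For $k=0$ and symmetric $\varepsilon$, we find $\Delta=\varepsilon_{12}/2$. The string is integrable exactly when the metric contains no $I^1I^2$ term.

\medskip\noindent
$\bullet$ \textbf{Supersymmetric doubly warped solutions.} The null warped solutions in eq.~(7) of \cite{MNOT} have $k=0$, diagonal $S$, a torus metric proportional to $|d\vec y|^2$ and
\[
d\mathfrak B_2=dI^1\wedge\vec V_1\cdot d\vec y+dI^2\wedge\vec V_2\cdot d\vec y .
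\]
As throughout, we take the spatial boundary direction to be periodic. Equation (\ref{M}) gives $\Delta\propto\vec V_1\cdot\vec V_2$ with a non-zero coefficient. The $\frac14$-BPS branch of \cite{MNOT} has orthogonal vectors, so its bosonic string is integrable. On the $\frac18$-BPS branch the angle between the vectors is free, and integrability is lost unless they are orthogonal.

\section{Summary and final remarks}
We have classified the integrable bosonic strings on all Lorentzian backgrounds that share the symmetries of the $J\bar T$ dual and have no three-form flux through the torus. The same quantity $\Delta$ appears in three places. It is the curvature of the candidate Lax connection, the Poisson bracket between the currents of the two curved factors, and the coupling between the two modes of a winding string. When it vanishes, the two dimensional theory has a Lax connection with commuting charges. When it does not, a physical closed string sector has no meromorphic integral. The latter conclusion involves no assumption about the form that a Lax connection might take.

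Our statements are classical, and non-integrability is meant in the meromorphic sense. We have not proved that real trajectories are chaotic. Setting the fermions to zero is a consistent truncation, so the obstruction for $\Delta\ne0$ also applies to the superstring. For $\Delta=0$ in the presence of RR flux, extending the Lax connection to the fermions is a separate problem.

\end{document}
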